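\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,braket,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Exp}{\textnormal{\textsf{E}}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{The Exact Constant in the Nussbaum--Szko{\l}a Converse for Quantum Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Nussbaum--Szko{\l}a mapping turns two quantum states into two probability distributions whose error trade-off bounds the quantum one. This paper determines the exact asymptotic relation between the two trade-offs. At a fixed type-I error $\eps$, this gives the constant term in the quantum Stein's lemma, where only a bounded remainder was known. For a nonlattice log-likelihood ratio, the constant is Strassen's classical one plus the derivative of a relative entropy in a bosonic system with finitely many modes. The correction equals $1+\log(1-\eps)$ for a pure null hypothesis. It takes both signs whenever the states do not commute, so no converse based on the mapping alone is tight at every error level. The lattice case is solved as well. The proofs rest on an identity for the gap in the harmonic-mean converse. A one-shot bound that strictly improves that converse is also given.
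\end{abstract}

\section{Introduction}

Deciding which of two known states describes a system is one of the basic tasks of quantum information theory. A test can reject a true null hypothesis $\rho$ (type-I error) or accept it when the state is $\sigma$ (type-II error). The smallest type-II error $\beta_\alpha(\rho,\sigma)$ compatible with a type-I error $\alpha$ has no closed form in general, so one relies on bounds and on expansions in the number of copies $n$.

Many converse bounds pass through the distributions $P$ and $Q$ that Nussbaum and Szko{\l}a~\cite{ns} associated with $\rho$ and $\sigma$. Lizarribar-Carrillo, Vazquez-Vilar, and Koch~\cite[Th.~1]{lvk} proved that
\begin{align}
\beta_\alpha(\rho,\sigma)\ge s\,\beta_{\alpha/(1-s)}(P,Q),\qquad 0\le s<1,\quad 0\le\alpha\le1-s, \label{eq:lvk}
\end{align}
and derived converses in three asymptotic regimes from it. A stronger bound uses a harmonic mean of $P$ and $Q$~\cite{jops,chengliu}. It is the tightest of the converses compared in~\cite{lvk2}.

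In the \emph{small-deviations regime} the type-I error is fixed. The term of order $n$ in $-\log\beta$ is given by the quantum Stein's lemma~\cite{hp,on}, and the term of order $\sqrt n$ is due to Li~\cite{li} and to Tomamichel and Hayashi~\cite{th}. The rest is bounded by $\log n+O(1)$ in~\cite{lvk}. Cheng and Liu~\cite[Prop.~6.7]{chengliu} lowered this to $\frac12\log n+O(1)$. Grootveld and Wilde~\cite{gw} recently proved a matching achievability bound, leaving open whether the remainder converges. For classical distributions the constant term goes back to Strassen~\cite{strassen}.

In the \emph{moderate-} and \emph{large-deviations regimes} the type-I error vanishes, and the exponents were found in~\cite{ctt,ch} and~\cite{hayashi,nagaoka}, respectively. Nuradha \emph{et al.}~\cite{nuradha} obtained the exact prefactor of the symmetric error probability. They showed that, for noncommuting states, the harmonic-mean bound is accurate there up to an exponentially smaller term.

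In this work, we find the constant term in the small-deviations regime for every noncommuting pair of finite relative entropy (Theorem~\ref{thm:small}). In the nonlattice case, \eqref{eq:lvk} is replaced by the asymptotic equality
\begin{align}
\beta_\eps(\rho^{\otimes n},\sigma^{\otimes n})=\bigl(e^{-\Gamma'(\eps)}+o(1)\bigr)\,\beta_\eps(P^n,Q^n), \label{eq:headline}
\end{align}
with the single-letter function $\Gamma$ of \eqref{eq:Gamma}. The harmonic-mean bound is not tight in this regime, and our main tool is an exact expression for its gap (Theorem~\ref{thm:gap}). The same tool gives the limiting ratio for vanishing type-I errors (Theorem~\ref{thm:large}). We also sharpen the harmonic-mean bound, and hence \eqref{eq:lvk}, at every blocklength (Theorem~\ref{thm:low}).

\section{Preliminaries}

Let $\rho=\sum_i\lambda_i\ket{x_i}\!\bra{x_i}$ and $\sigma=\sum_j\mu_j\ket{y_j}\!\bra{y_j}$ be density operators on a finite-dimensional space. A test $0\preceq\Pi\preceq I$ has errors $\alpha(\Pi)=\Tr[\Pi\rho]$ and $\beta(\Pi)=1-\Tr[\Pi\sigma]$. We write $\beta_\alpha(\rho,\sigma)=\min\{\beta(\Pi):\alpha(\Pi)\le\alpha\}$ and $D_h^\eps=-\log\beta_\eps$, with natural logarithms throughout. The least weighted error is
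\begin{align}
F(\gamma)\triangleq\min_\Pi\{\alpha(\Pi)+e^\gamma\beta(\Pi)\}=1-\Tr[(\rho-e^\gamma\sigma)_+].
\end{align}

\begin{lemma}[{\cite[Lemma~2]{vv}}]\label{lem:var}
$\beta_\alpha(\rho,\sigma)=\sup_{\gamma\in\mathbb R}e^{-\gamma}(F(\gamma)-\alpha)$.
\end{lemma}

Note that $F$ is nondecreasing and that the objective is concave in $e^{-\gamma}$. The Nussbaum--Szko{\l}a distributions are $P_{ij}=\lambda_i|\braket{x_i|y_j}|^2$ and $Q_{ij}=\mu_j|\braket{x_i|y_j}|^2$. Their weighted error and their harmonic mean are
\begin{align}
F^{\rm c}(\gamma)\triangleq\sum_{ij}\min(P_{ij},e^\gamma Q_{ij}),\qquad
H(\gamma)\triangleq\sum_{ij}\frac{P_{ij}\,e^\gamma Q_{ij}}{P_{ij}+e^\gamma Q_{ij}},
\end{align}
where $0/0=0$. The harmonic-mean converse~\cite{jops,chengliu} is the inequality $F\ge H$.

From Section~\ref{sec:gap} on, we assume that the support of $\rho$ lies in that of $\sigma$, and we restrict the space so that $\sigma\succ0$. Let $Z=\log(\lambda_i/\mu_j)$ with $(i,j)\sim P$. Its mean, variance, and third central moment are denoted by $D$, $V$, and $\kappa$, and
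\begin{align}
\psi(s)\triangleq\log\Exp[e^{-sZ}]=\log\Tr[\rho^{1-s}\sigma^s].
\end{align}
Logarithms and complex powers of a positive semidefinite operator are set to zero on its kernel. We use the logistic function $q(z)=1/(1+e^{-z})$, for which $H(\gamma)=\Exp[q(\gamma-Z)]$, and its derivative $w=q(1-q)$. With the convention $\hat g(\theta)=\int g(z)e^{-\iu\theta z}dz$, we have $\hat w(\theta)=\pi\theta/\sinh(\pi\theta)$.

\section{Error Probability Lower Bound}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:low}
For arbitrary states $\rho$ and $\sigma$,
\begin{align}
\beta_\alpha(\rho,\sigma)\ge\sup_\gamma e^{-\gamma}\left(\frac{2H(\gamma)}{1+\sqrt{1-4H(\gamma)/(1+e^\gamma)}}-\alpha\right). \label{eq:low}
\end{align}
\end{theorem}
\begin{IEEEproof}
Let $\Sigma=1+e^\gamma$. For a suitable unitary $S$,
\begin{align*}
\Sigma-2F=\|\rho-e^\gamma\sigma\|_1=\sum_{ij}(\lambda_i-e^\gamma\mu_j)\braket{x_i|y_j}\braket{y_j|S|x_i}.
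\end{align*}
The Cauchy--Schwarz inequality gives
\begin{align*}
(\Sigma-2F)^2\le\sum_{ij}\frac{(\lambda_i-e^\gamma\mu_j)^2}{\lambda_i+e^\gamma\mu_j}|\braket{x_i|y_j}|^2\;\sum_{ij}(\lambda_i+e^\gamma\mu_j)|\braket{y_j|S|x_i}|^2=(\Sigma-4H)\,\Sigma.
\end{align*}
Solving for $F$ and applying Lemma~\ref{lem:var} yields \eqref{eq:low}.
\end{IEEEproof}

This elementary argument adapts the $\chi^2$ bound on the trace distance in~\cite{temme}. The fraction in \eqref{eq:low} exceeds $H$ whenever $H>0$. Hence \eqref{eq:low} strictly improves the harmonic-mean converse at every $\alpha>0$ at which the latter is positive. That converse in turn implies \eqref{eq:lvk}, because $ab/(a+b)\ge\min\{(1-s)a,sb\}$.

For two pure states, $H=|\braket{x_1|y_1}|^2e^\gamma/\Sigma$, and the fraction becomes Helstrom's formula $\frac12\bigl(\Sigma-(\Sigma^2-4e^\gamma|\braket{x_1|y_1}|^2)^{1/2}\bigr)$ for $F$. Thus \eqref{eq:low} is an equality for all pure pairs, not only in the limit of small overlap.

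\subsection{The Gap to the Harmonic Mean}\label{sec:gap}

The gain in Theorem~\ref{thm:low} fades when $e^\gamma$ is large, so the asymptotic analysis needs the whole gap $F-H$. For $u>0$ and a function $g$ on $\mathbb R$, define
\begin{align}
r\triangleq\rho(u+\rho)^{-1},\qquad K\triangleq\log\sigma+\gamma-\log u,\qquad R[g]\triangleq r^{1/2}g(K)r^{1/2},\qquad Y\triangleq R[q]. \label{eq:R}
\end{align}
The map $R$ is linear and order preserving, and $0\preceq Y\preceq r\prec I$. For operators $A$ that depend on $u$, let $\tau(A)\triangleq\int_0^\infty\Tr[A]\,du$ and $\|A\|_\tau^2\triangleq\tau(A^\dagger A)$.

\begin{theorem}\label{thm:gap}
With $*$ denoting convolution,
\begin{align}
\bigl((F-H)*w\bigr)(\gamma)=\sum_{m=1}^\infty t_m(\gamma),\qquad t_m(\gamma)\triangleq\tau\bigl(R[w]\,Y^m\bigr)\ge0. \label{eq:gap}
\end{align}
\end{theorem}
\begin{IEEEproof}
On the support of $\rho$, let
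\begin{align*}
M(v)=\rho^{1/2}(I+e^v\sigma)^{-1}\rho^{1/2},\qquad W(v)=-M'(v)=\rho^{1/2}w(v+\log\sigma)\rho^{1/2}.
\end{align*}
By Rellich's theorem, $M(v)$ has eigenvalues $\nu_k(v)$ and orthonormal eigenvectors $\ket{e_k(v)}$ that are analytic in $v$, and $-\nu_k'=\braket{e_k|W|e_k}$. The derivative of $e^vM(v)$ is positive definite, so $e^v\nu_k(v)$ increases strictly from $0$. Let $v_k$ be the point at which it reaches $e^\gamma$. If there is none, set $v_k=\infty$ and $\nu_k(\infty)=0$.

We count eigenvalues by the Birman--Schwinger principle~\cite{rs}. The number of positive eigenvalues of $\rho-(u+e^\gamma\sigma)$ equals the number of eigenvalues above $1$ of $\rho^{1/2}(u+e^\gamma\sigma)^{-1}\rho^{1/2}=M(\gamma-\log u)/u$. This is the number of $k$ with $u<e^{\gamma-v_k}$. Integration over $u>0$ gives
\begin{align}
1-F(\gamma)=\sum_ke^{\gamma-v_k}=\sum_k\nu_k(v_k). \label{eq:bs}
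\end{align}
Since $\sum_k\nu_k(-\infty)=1$, we obtain the first of the identities
\begin{align*}
F(\gamma)&=\sum_k\int\braket{e_k|W(v)|e_k}\,\bm 1\{v+\log\nu_k(v)\le\gamma\}\,dv,\\
H(\gamma)&=\sum_{i:\lambda_i>0}\int\braket{x_i|W(v)|x_i}\,\bm 1\{v+\log\lambda_i\le\gamma\}\,dv.
\end{align*}
The second follows from $\braket{x_i|W(v)|x_i}=\sum_jP_{ij}w(v+\log\mu_j)$. Convolution with $w$ turns $\bm 1\{z\le\gamma\}$ into $q(\gamma-z)$. Substituting $v=\gamma-\log u$, we find
\begin{align*}
\bigl((F-H)*w\bigr)(\gamma)=\int_0^\infty\Tr\bigl[W\bigl((u+M)^{-1}-(u+\rho)^{-1}\bigr)\bigr]du.
\end{align*}
Now $u+M=(u+\rho)^{1/2}(I-Y)(u+\rho)^{1/2}$, so the integrand is $\Tr[R[w]((I-Y)^{-1}-I)]$. Its geometric series has nonnegative terms and can be integrated termwise.
\end{IEEEproof}

The term $t_m=\frac1{m+1}\partial_\gamma\tau(Y^{m+1})$ has integral $1/(m(m+1))$, so $\int(F-H)\,d\gamma=1$. This is a form of Frenkel's formula for the relative entropy~\cite{frenkel}, which Theorem~\ref{thm:gap} localizes in $\gamma$.

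\section{Asymptotic Analysis}

In this section $\rho$ and $\sigma$ do not commute, since otherwise the quantum and classical problems coincide. We write $F_n$, $F_n^{\rm c}$, $H_n$, and $t_{m,n}$ for the quantities above evaluated at $\rho^{\otimes n}$ and $\sigma^{\otimes n}$, and $Z_n$ for a sum of $n$ independent copies of $Z$. The letters $c,C$ denote positive constants that do not depend on $n$, $m$, or $\gamma$.

\subsection{Small Deviations}

The constant term is expressed through a Gaussian system of the kind used in quantum local asymptotic normality~\cite{kg}. Let $\ell=\log\rho-\log\sigma-D$ and $\ell_{ij}=\braket{x_i|\ell|x_j}$. To each pair $(i,j)$ with $\lambda_i>\lambda_j$ and $\ell_{ij}\ne0$, attach a bosonic mode with annihilation operator $a_{ij}$, and put $z_{ij}=\lambda_j/\lambda_i$. At least one such pair exists. Define
\begin{align}
\omega\triangleq\bigotimes_{(i,j)}(1-z_{ij})\,z_{ij}^{a_{ij}^\dagger a_{ij}},\qquad
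X\triangleq\sqrt{V_0}\,N+\sum_{(i,j)}\sqrt{\lambda_i-\lambda_j}\,|\ell_{ij}|\,(a_{ij}+a_{ij}^\dagger).
\end{align}
Here $V_0=\sum_{i,j:\lambda_i=\lambda_j}\lambda_i|\ell_{ij}|^2$, the scalar $N$ is standard normal, and a factor of $\omega$ with $z_{ij}=0$ is the vacuum. Note that $\Tr[\omega^p]<\infty$ for all $p>0$. In the state $\omega$, and averaged over $N$, the observable $X$ is centered normal with variance $\Tr[\rho\ell^2]=V>0$.

For $0<\eps<1$, let $\zeta=\Phi^{-1}(\eps)$, where $\Phi$ is the standard normal distribution function. With braces denoting a spectral projection, set
\begin{align}
M_\eps\triangleq\omega^{1/2}\{X\ge\sqrt V\zeta\}\,\omega^{1/2},\qquad
\Gamma(\eps)\triangleq\Exp\Tr\bigl[M_\eps(\log\omega-\log M_\eps)\bigr]. \label{eq:Gamma}
\end{align}
The traces are finite because $0\preceq M_\eps\preceq\omega$, and $\Exp\Tr[M_\eps]=1-\eps$.

Let $\Theta=\{\theta:|\Exp e^{\iu\theta Z}|=1\}$. If $Z$ is nonlattice, then $\Theta=\{0\}$ and we put $h=0$. Otherwise $\Theta=(2\pi/h)\mathbb Z$, where $h$ is the maximal span of $Z$. For nonzero $\theta\in\Theta$, and with $\omega_0$ the largest eigenvalue of $\omega$, define
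\begin{align}
\Gamma_\theta(\eps)\triangleq-\frac{\omega_0^{\iu\theta}}{1-\iu\theta}\,\Exp\Tr\bigl[M_\eps^{1-\iu\theta}\bigr].
\end{align}
Finally, let $A_n=\Phi'(\zeta)/\sqrt{nV}$, and let the atom $\gamma_n$ of $Z_n$ and the number $\vartheta_n\in(0,1]$ be given by
\begin{align}
\eps=\Pr(Z_n<\gamma_n)+\vartheta_n\Pr(Z_n=\gamma_n). \label{eq:quantile}
\end{align}

\begin{theorem}[Small Deviations]\label{thm:small}
The functions $\Gamma$ and $\Gamma_\theta$ are continuously differentiable on $(0,1)$. Fix $0<\eps<1$. If $Z$ is nonlattice, then \eqref{eq:headline} holds and
\begin{align}
D_h^\eps(\rho^{\otimes n}\|\sigma^{\otimes n})=nD+\sqrt{nV}\,\zeta+\frac12\log(2\pi nV)+\frac{\zeta^2}2+\frac{\kappa(\zeta^2-1)}{6V}+\Gamma'(\eps)+o(1). \label{eq:main}
\end{align}
Whether or not $Z$ is lattice,
\begin{align}
\beta_\eps(\rho^{\otimes n},\sigma^{\otimes n})&=(1+o(1))\,e^{-\gamma_n}A_n\max_{b\in\mathbb R}e^{-b}f(b;\vartheta_n), \label{eq:general}\\
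f(b;\vartheta)&\triangleq b+1-\Gamma'(\eps)+h\bigl(\tfrac12-\vartheta\bigr)+\sum_{\theta\in\Theta\setminus\{0\}}\frac{\hat w(\theta)}{\iu\theta}\,\Gamma_\theta'(\eps)\,e^{\iu\theta b}.
\end{align}
\end{theorem}

The proof uses three lemmas. The first two evaluate the series \eqref{eq:gap} and are proved in Sections~\ref{sec:bound} and~\ref{sec:limit}.

\begin{lemma}\label{lem:bound}
Fix $0\le\bar s<1$. For all $m,n\ge1$, $\gamma\in\mathbb R$, and $0\le s\le\bar s$,
\begin{align}
t_{m,n}(\gamma)\le C\,m^{-5/4}\,n^{-1/2}\,e^{s\gamma+n\psi(s)-cns^2}.
\end{align}
\end{lemma}

\begin{lemma}\label{lem:limit}
The functions $\Gamma$ and $\Gamma_\theta$ are continuously differentiable. Let $\Delta_0=1-\Gamma'(\eps)$ and $\Delta_\theta=\frac{\hat w(\theta)}{\iu\theta}(\Gamma_\theta'(\eps)-1)$ for $\theta\in\Theta\setminus\{0\}$. Then $|\Delta_\theta|\le\Delta_0$ for all $\theta\in\Theta$ and, for every $b\in\mathbb R$,
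\begin{align}
\frac1{A_n}\sum_{m\ge1}t_{m,n}(\gamma_n+b)\to\sum_{\theta\in\Theta}\hat w(\theta)\Delta_\theta\,e^{\iu\theta b}. \label{eq:limit}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:sup}
Let $f_n$ be nondecreasing functions such that $e^{-b}f_n(b)$ is concave in $e^{-b}$. If the measures $f_n(b)\,db$ converge vaguely, then $f_n$ converges locally uniformly to a locally Lipschitz function $f$. If $f$ takes both signs and $f(b)=o(e^b)$ as $b\to\infty$, then $\sup_be^{-b}f_n(b)\to\max_be^{-b}f(b)>0$.
\end{lemma}
\begin{IEEEproof}
Monotonicity and vague convergence make the $f_n$ locally uniformly bounded. Concavity then makes them locally equi-Lipschitz, and the first claim follows from the Arzel\`a--Ascoli theorem. For the second, take $b_1<b_0<b_2$ such that $e^{-b}f(b)$ is maximal at $b_0$ and strictly smaller at $b_1$ and $b_2$. For large $n$, concavity forces the supremum of $e^{-b}f_n(b)$ to be attained in $[b_1,b_2]$, where the convergence is uniform.
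\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:small}]
Let $f_n(b)=(F_n(\gamma_n+b)-\eps)/A_n$. By Lemma~\ref{lem:var},
\begin{align}
\beta_\eps(\rho^{\otimes n},\sigma^{\otimes n})=e^{-\gamma_n}A_n\sup_be^{-b}f_n(b). \label{eq:betaf}
\end{align}
The maximum in \eqref{eq:general} is positive and continuous in $\vartheta\in[0,1]$. It therefore suffices to show that every subsequence has a further subsequence along which \eqref{eq:general} holds, and we may assume $\vartheta_n\to\vartheta$.

We first treat $H_n$. Let $\eta_n$ be the law of $Z_n-\gamma_n$ divided by $A_n$. By the Berry--Esseen theorem, its mass on unit intervals is uniformly bounded. By the local limit theorem~\cite{feller,stone}, it converges vaguely to Lebesgue measure if $h=0$, and to $h$ times the counting measure on $h\mathbb Z$ otherwise. Hence
\begin{align}
\frac{H_n(\gamma_n+b)-\eps}{A_n}&=\int\bigl(q(b-z)-\bm 1\{z<0\}\bigr)\eta_n(dz)-\vartheta_n\eta_n(\{0\})\notag\\
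&\to b+h\bigl(\tfrac12-\vartheta\bigr)+\sum_{\theta\in\Theta\setminus\{0\}}\frac{\hat w(\theta)}{\iu\theta}e^{\iu\theta b}. \label{eq:Hlim}
\end{align}
For $h>0$, the value at $b=0$ follows from $q(z)+q(-z)=1$, and the derivative in $b$ from Poisson summation. By monotonicity, the convergence is locally uniform.

Next consider the nonnegative functions $d_n(b)=(F_n-H_n)(\gamma_n+b)/A_n$. Theorem~\ref{thm:gap} and Lemma~\ref{lem:bound} with $s=0$ give $d_n*w\le C$ on $\mathbb R$. So the integrals of $d_n$ over unit intervals are uniformly bounded. Along a subsequence, $d_n(b)\,db$ converges vaguely to a measure $\Delta$ with the same property. Since $w$ decays exponentially, $\Delta*w$ is the right-hand side of \eqref{eq:limit}.

Because $\hat w$ has no zeros, Wiener's theorem~\cite[Ch.~9]{rudin} shows that a bounded function $g$ with $g*w=0$ vanishes. After mollification, the same holds for signed measures of uniformly bounded variation on unit intervals. If $h=0$, we conclude that $\Delta$ has the constant density $\Delta_0$. If $h>0$, we conclude that $\Delta$ equals its shift by $h$, and its Fourier coefficients are then the $\Delta_\theta$.

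Adding \eqref{eq:Hlim} and using Lemma~\ref{lem:sup}, we get $f_n\to f(\cdot\,;\vartheta)$. The Fourier series converges because the limit minus $b$ is periodic and Lipschitz. The second part of Lemma~\ref{lem:sup} and \eqref{eq:betaf} now give \eqref{eq:general}.

If $h=0$, the maximum in \eqref{eq:general} is $e^{-\Gamma'(\eps)}$. Replacing $q(b-z)$ by $\min(1,e^{b-z})$ in \eqref{eq:Hlim} gives the limit $b+1$ for $F_n^{\rm c}$. Thus $\beta_\eps(P^n,Q^n)\sim e^{-\gamma_n}A_n$, which proves \eqref{eq:headline}. Finally, the Edgeworth expansion for nonlattice sums~\cite[Sec.~XVI.4]{feller} gives $\gamma_n=nD+\sqrt{nV}\zeta+\kappa(\zeta^2-1)/(6V)+o(1)$, and \eqref{eq:main} follows.
\end{IEEEproof}

\begin{corollary}\label{cor:sign}
We have $\Gamma'\le1$, $\lim_{\eps\to0}\Gamma'(\eps)=1$, and $\int_0^1\Gamma'(\eps)\,d\eps=0$. In particular, $\Gamma'$ takes both signs. If $\rho$ is pure, then $\Gamma'(\eps)=1+\log(1-\eps)$.
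\end{corollary}
\begin{IEEEproof}
The first claim is $\Delta_0\ge0$. For $\zeta<0$, apply Lemma~\ref{lem:bound} with $s=-\zeta/\sqrt{nV}$. It bounds the limit in \eqref{eq:limit}, and hence its mean $\Delta_0$, by $Ce^{-c\zeta^2/V}$, with $C$ independent of $\zeta$. This proves the second claim.

The inequality $M_\eps\preceq\omega$ gives $\Gamma\ge0$. Nonnegativity of the relative entropy and Jensen's inequality give $\Gamma(\eps)\le-(1-\eps)\log(1-\eps)$. Thus $\Gamma$ vanishes at both endpoints, which is the third claim. If $\rho$ is pure, then $V_0=0$ and $\omega$ is the vacuum. In that case $M_\eps=(1-\eps)\omega$, and the upper bound on $\Gamma$ is attained.
\end{IEEEproof}

The pure case can be checked without the Gaussian system. There $M(v)=1-H(v)$, and \eqref{eq:bs} reads $F(\gamma)=H(\gamma-\log(1-F(\gamma)))$ whenever $F(\gamma)<1$. Near the level $\eps$, the function $F_n$ is therefore $H_n$ shifted by $-\log(1-\eps)=1-\Gamma'(\eps)$.

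\subsection{Moderate and Large Deviations}

\begin{theorem}\label{thm:large}
Let $Z$ be nonlattice. Suppose that $\eps_n\to0$ and $-\frac1n\log\eps_n\to s\psi'(s)-\psi(s)$ for some $0\le s<1$. Then
\begin{align}
\frac{\beta_{\eps_n}(\rho^{\otimes n},\sigma^{\otimes n})}{\beta_{\eps_n}(P^n,Q^n)}\to\left(\frac{\pi s(1-s)}{\sin\pi s}\right)^{1/s}, \label{eq:large}
\end{align}
where the right-hand side is read as $1/e$ for $s=0$.
\end{theorem}
\begin{IEEEproof}
Define $\gamma_n$ by \eqref{eq:quantile} with $\eps=\eps_n$. The central limit theorem gives $(\gamma_n-nD)/\sqrt n\to-\infty$, and Cram\'er's theorem gives $\gamma_n/n\to-\psi'(s)$. For large $n$ we can therefore write $\gamma_n=-n\psi'(s_n)$ with $s_n>0$, $s_n\to s$, and $ns_n^2\to\infty$. Now let $A_n=e^{s_n\gamma_n+n\psi(s_n)}/\sqrt{2\pi n\psi''(s_n)}$.

Tilting by $e^{-s_nZ}$ writes the law of $Z_n-\gamma_n$ as $A_ne^{s_nz}\eta_n(dz)$, where $\eta_n$ is $\sqrt{2\pi n\psi''(s_n)}$ times the law of a centered i.i.d.\ sum. The tilted laws of $Z$ have a fixed finite support and converge to a nonlattice law. So $\eta_n$ is again bounded on unit intervals and converges vaguely to Lebesgue measure~\cite{stone}. As in \eqref{eq:Hlim},
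\begin{align*}
\frac{H_n(\gamma_n+b)-\eps_n}{A_n}\to\frac{\pi e^{sb}}{\sin\pi s}-\frac1s,\qquad
\frac{F_n^{\rm c}(\gamma_n+b)-\eps_n}{A_n}\to\frac{e^{sb}}{s(1-s)}-\frac1s,
\end{align*}
with the limits $b$ and $b+1$ if $s=0$.

By Theorem~\ref{thm:gap} and Lemma~\ref{lem:bound}, $((F_n-H_n)*w)(\gamma_n)\le CA_ne^{-cns_n^2}=o(A_n)$. Since $F_n\ge H_n$, the normalized gap tends to zero locally in $L^1$. By Lemma~\ref{lem:sup}, the first limit therefore holds for $F_n$ as well. After multiplication by $e^{-b}$, the second limit has maximum $1/(1-s)$. The maximum of the first is $1/(1-s)$ times the right-hand side of \eqref{eq:large}. Lemmas~\ref{lem:var} and~\ref{lem:sup} complete the proof.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:bound}}\label{sec:bound}

Here and in the next subsection, the operators \eqref{eq:R} are built from $\rho^{\otimes n}$ and $\sigma^{\otimes n}$.

\subsubsection{Exponentials}
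Let $p=s/2+\iu\theta$. For $a>0$ we have $\int_0^\infty u^{-s}a^2(u+a)^{-2}du=\frac{\pi s}{\sin\pi s}a^{1-s}$. The Cauchy--Schwarz inequality thus gives
\begin{align*}
\int_0^\infty u^{-s}\frac{a}{u+a}\,\frac{a'}{u+a'}\,du\le\frac{\pi s}{\sin\pi s}(aa')^{(1-s)/2}.
\end{align*}
Expanding $\tau(re^{pK}re^{\bar pK})$ in an eigenbasis of $\rho^{\otimes n}$, we obtain
\begin{align}
\|R[e^{p\,\cdot}]\|_\tau^2&\le\frac{\pi s}{\sin\pi s}\,e^{s\gamma}\Bigl(\Tr\bigl[\rho^{\frac{1-s}2}\sigma^p\rho^{\frac{1-s}2}\sigma^{\bar p}\bigr]\Bigr)^n
=\frac{\pi s}{\sin\pi s}\,e^{s\gamma}\Bigl(e^{\psi(s)}-\tfrac12\bigl\|[\rho^{\frac{1-s}2},\sigma^p]\bigr\|_2^2\Bigr)^n, \label{eq:comm}
\end{align}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Fix $\bar\theta>0$ with $\bar\theta\log(\mu_{\max}/\mu_{\min})<2\pi$. For $|\theta|\le\bar\theta$ and $p\ne0$, the map $\mu\mapsto\mu^p$ is injective on the spectrum of $\sigma$, so the commutator in \eqref{eq:comm} is nonzero. Divided by $p$, it extends continuously to $p=0$ with value $[\rho^{1/2},\log\sigma]\ne0$. By compactness, there is $c>0$ such that
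\begin{align}
\|R[e^{p\,\cdot}]\|_\tau^2\le CBe^{-cn\theta^2},\qquad B\triangleq e^{s\gamma+n\psi(s)-cns^2}, \label{eq:exp}
\end{align}
for $0\le s\le\bar s$ and $|\theta|\le\bar\theta$. Since $0\le q(z)\le e^{sz/2}$, this includes $\tau(Y^2)\le CB$.

\subsubsection{Powers of $Y$}
Write $r_u$ and $q_u$ for $r$ and $q(K)$. Both have the form $A(u+A)^{-1}$, so Bernoulli's inequality gives $r_u^{k}\preceq r_{ku}$ and $q_u^{k}\preceq q_{ku}$ for real $k\ge1$. The function $\Tr[(AA')^2]$ is monotone in each of $A,A'\succeq0$. Together with the Araki--Lieb--Thirring inequality~\cite{araki}, this yields
\begin{align*}
\Tr[Y^{2k}]\le\Tr[(r_u^kq_u^k)^2]\le\Tr[(r_{ku}q_{ku})^2].
\end{align*}
Integrating over $u$ gives
\begin{align}
\tau(Y^{2k})\le\tau(Y^2)/k\le CB/k. \label{eq:power}
\end{align}
For $m\ge2$ we have $(1-y)y^{m/2-1}\le2/m$ on $[0,1]$. As $R[1-q]=r-Y\preceq I-Y$, it follows that
\begin{align}
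\tau(R[1-q]\,Y^m)\le\tfrac2m\,\tau(Y^{m/2+1})\le CB/m^2. \label{eq:rough}
\end{align}

\subsubsection{Splitting $w$}
Let $g$ be integrable with $\hat g$ supported in $[-\bar\theta,\bar\theta]$. Fourier inversion, the Cauchy--Schwarz inequality, \eqref{eq:exp}, and \eqref{eq:power} give
\begin{align}
\bigl|\tau(R[e^{s\,\cdot/2}g]\,Y^m)\bigr|\le\frac{CB}{\sqrt m}\int|\hat g(\theta)|\,e^{-cn\theta^2/2}\,d\theta. \label{eq:band}
\end{align}
Fix an even function $g_0$ of this kind such that $g_0(z)\ge e^{-|z|/2}$ and $(1+z^4)g_0(z)$ is bounded away from $0$ and $\infty$. A large multiple of the convolution of $e^{-|z|/2}$ with $z^{-4}\sin^4(\bar\theta z/4)$ will do. Then $w(z)\le e^{-|z|}\le e^{sz/2}g_0(z)$, and \eqref{eq:band} proves the lemma for $m=1$.

For $m\ge2$, put $L=\sqrt n\,m^{-3/4}$. If $L<1$, the lemma follows from $w\le1-q$ and \eqref{eq:rough}. If $L\ge1$, let $g_1(z)=-z\,g_0(z+1)$. This function is bounded, is nonpositive for $z\ge0$, and has the same integral and the same band limit as $g_0$. Hence $g(z)=g_0(z)-g_1(z/L)/L$ is admissible in \eqref{eq:band}, has integral zero, and satisfies $|\hat g(\theta)|\le|\theta|\int|zg(z)|\,dz\le CL|\theta|$. Moreover, since $1-q\ge\frac12$ on the negative axis,
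\begin{align*}
w(z)\le e^{sz/2}g(z)+\frac CL\bigl(1-q(z)\bigr).
\end{align*}
By \eqref{eq:band} and \eqref{eq:rough},
\begin{align*}
t_{m,n}\le CB\Bigl(\frac{L}{n\sqrt m}+\frac1{Lm^2}\Bigr)=2CB\,m^{-5/4}n^{-1/2},
\end{align*}
as claimed.\hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:limit}}\label{sec:limit}

Let $y=\sqrt V\zeta$ and $\gamma=\gamma_n+b$, so that $\gamma=nD+\sqrt n\,(y+o(1))$. The Gaussian counterparts of \eqref{eq:R} are
\begin{align*}
r_*=\omega(u+\omega)^{-1},\qquad R_*[g]=r_*^{1/2}g(y-X)\,r_*^{1/2},\qquad Y_*=R_*[\bm 1_{(0,\infty)}],
\end{align*}
with $\tau_*(A)=\Exp\int_0^\infty\Tr[A]\,du$ and the associated norm $\|\cdot\|_*$. For normal $A$ we have $\Tr[rArA^\dagger]\le\Tr[r^2A^\dagger A]$. Integrating over $u$, with the substitution $u=ae^{-z}$ for each eigenvalue $a>0$ of $\rho^{\otimes n}$ or $\omega$, gives for bounded $g$
\begin{align}
\|R[g]\|_\tau^2\le\Exp|g(\gamma-Z_n+\Lambda)|^2,\qquad\|R_*[g]\|_*^2\le\Exp|g(y-\sqrt VN)|^2, \label{eq:L2}
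\end{align}
where $\Lambda$ has density $w$ and is independent of $Z_n$.

We record two facts about $\theta\in\Theta$. If $z_0$ is an atom of $Z$, comparing matrix elements between $\ket{x_i}$ and $\ket{y_j}$ shows that
\begin{align}
\rho^{1/2}\sigma^{\iu\theta}=\sigma^{\iu\theta}\rho^{1/2}=e^{-\iu\theta z_0}\rho^{1/2+\iu\theta}. \label{eq:res}
\end{align}
So each $\ket{x_i}$ with $\lambda_i>0$ is an eigenvector of $\sigma^{\iu\theta}$ with eigenvalue $e^{-\iu\theta z_0}\lambda_i^{\iu\theta}$. Since $\sigma^{\iu\theta}$ commutes with $\log\sigma$, every mode with $z_{ij}>0$ has $z_{ij}^{\iu\theta}=1$. Thus $\omega^{\iu\theta}=\omega_0^{\iu\theta}$ on the support of $\omega$.

\subsubsection{Products of exponentials}
Fix $m\ge1$ and real numbers $\theta,\xi_0,\dots,\xi_m$. Put $\theta_0=\theta+\xi_0/\sqrt n$ and $\theta_k=\xi_k/\sqrt n$ for $k\ge1$. We claim that
\begin{align}
\tau\Bigl(\prod_{k=0}^mre^{\iu\theta_kK}\Bigr)\to\bm 1\{\theta\in\Theta\}\,e^{\iu\theta b}\,\tau_*\Bigl((\omega_0/u)^{\iu\theta}\prod_{k=0}^mr_*e^{\iu\xi_k(y-X)}\Bigr). \label{eq:multi}
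\end{align}
For $0<\operatorname{Re}p<1$ we have the Mellin pair
\begin{align}
\int_0^\infty u^{p-1}\frac a{u+a}\,du=\frac{\pi a^p}{\sin\pi p},\qquad\frac a{u+a}=\int_{\mathbb R}\frac{(a/u)^p}{2\sin\pi p}\,d\operatorname{Im}p. \label{eq:mellin}
\end{align}
Insert the second formula for the last $m$ factors $r$, and integrate over $u$ with the first. The left-hand side of \eqref{eq:multi} becomes
\begin{align}
2\pi\int_{\mathbb R^m}\frac{e^{\iu\gamma\sum_k\theta_k}\bigl(\Tr\prod_k\rho^{p_k-\iu\theta_k}\sigma^{\iu\theta_k}\bigr)^n}{\prod_k2\sin\pi(p_k-\iu\theta_k)}\,d\operatorname{Im}p_1\cdots d\operatorname{Im}p_m, \label{eq:MB}
\end{align}
where $\operatorname{Re}p_k=1/(m+1)$ and $\sum_{k=0}^mp_k=1$. By H\"older's inequality the trace has modulus at most one, and the denominator grows exponentially. We may therefore take the limit under the integral.

If $\theta\notin\Theta$, the trace tends to $\Exp e^{-\iu\theta Z}$, which has modulus less than one. So the limit is zero.

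If $\theta=0$, let $U(t)=e^{\iu tD}e^{-\iu t\log\rho}\sigma^{\iu t}$. Then $U(t)=I-\iu t\ell+O(t^2)$ and $\Tr[\rho U(t)]=1-Vt^2/2+O(t^3)$. Expanding $\Tr\prod_k\rho^{p_k}U(\theta_k)$ to order $1/n$ shows that the numerator in \eqref{eq:MB} tends to
\begin{align}
\exp\Bigl(\iu y\sum_k\xi_k-\frac V2\sum_k\xi_k^2-\sum_{k<l}\xi_k\xi_l\Tr[\rho^{1-p_{kl}}\ell\rho^{p_{kl}}\ell]\Bigr), \label{eq:gauss}
\end{align}
where $p_{kl}=p_{k+1}+\dots+p_l$. For $0<\operatorname{Re}p<1$,
\begin{align*}
\Tr[\rho^{1-p}\ell\rho^p\ell]=V_0+\sum_{(i,j)}(\lambda_i-\lambda_j)|\ell_{ij}|^2\,\frac{z_{ij}^p+z_{ij}^{1-p}}{1-z_{ij}}.
\end{align*}
On the other hand, Wick's formula for a thermal mode $\omega_z=(1-z)z^{a^\dagger a}$, $0\le z<1$, reads (see, e.g., \cite[Sec.~5.2]{br})
\begin{align*}
\Tr\prod_k\omega_z^{p_k}e^{-\iu\xi_k(a+a^\dagger)}=\exp\Bigl(-\frac{1+z}{2(1-z)}\sum_k\xi_k^2-\sum_{k<l}\xi_k\xi_l\,\frac{z^{p_{kl}}+z^{1-p_{kl}}}{1-z}\Bigr).
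\end{align*}
Hence \eqref{eq:gauss} equals $\Exp\Tr\prod_k\omega^{p_k}e^{\iu\xi_k(y-X)}$. Each $\omega^{p_k}$ is trace class, so \eqref{eq:mellin} can also be applied to the right-hand side of \eqref{eq:multi}. It produces the same integral.

If $\theta\in\Theta\setminus\{0\}$, then by \eqref{eq:res} the numerator is the one for $\theta=0$ times $e^{\iu\theta(\gamma-nz_0)}$. This factor equals $e^{\iu\theta b}$, because $\gamma_n$ is an atom of $Z_n$. The limiting denominator contains $\sin\pi(p_0-\iu\theta)$ in place of $\sin\pi p_0$. By \eqref{eq:mellin}, the factor $(\omega_0/u)^{\iu\theta}$, which acts as $(\omega/u)^{\iu\theta}$, has the same effect on the right-hand side. This proves \eqref{eq:multi}.

\subsubsection{From exponentials to $Y$}
Let $\chi_n(\theta)=\tau(R[e^{\iu\theta\,\cdot}]\,Y^m)$. Given $\delta>0$, choose a trigonometric polynomial $0\le T\le1$ with $\Exp|(T-\bm 1_{(0,\infty)})(y-\sqrt VN)|^2\le\delta^2$, for example a Fej\'er mean of a square wave of long period. By \eqref{eq:L2} and the central limit theorem,
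\begin{align*}
\|Y-R[T(\cdot/\sqrt n)]\|_\tau\le\delta+o(1),\qquad\|Y_*-R_*[T]\|_*\le\delta.
\end{align*}
All factors are contractions, and $\|R[e^{\iu\theta\,\cdot}]\|_\tau\le1$. Replacing the $m$ factors $Y$ one at a time thus changes $\chi_n$ by at most $m\delta+o(1)$, and the same holds in the Gaussian system. After the replacement, \eqref{eq:multi} applies. Letting $\delta\to0$, we obtain
\begin{align}
\chi_n(\theta+\xi/\sqrt n)\to\bm 1\{\theta\in\Theta\}\,e^{\iu\theta b}\,\tau_*\bigl((\omega_0/u)^{\iu\theta}R_*[e^{\iu\xi\,\cdot}]\,Y_*^m\bigr). \label{eq:chi}
\end{align}

\subsubsection{The limit of $t_{m,n}$}
From \eqref{eq:exp} with $s=0$ and \eqref{eq:multi} with $m=1$, we get $\|R_*[e^{\iu\xi\,\cdot}]\|_*^2\le Ce^{-c\xi^2}$. So $\dot Y_*=\frac1{2\pi}\int R_*[e^{\iu\xi\,\cdot}]\,d\xi$ converges in $\|\cdot\|_*$ and is continuous in $y$. By Fourier inversion and \eqref{eq:L2}, its integral over an interval of $y$ is the increment of $Y_*$. Thus $\dot Y_*=dY_*/dy\succeq0$. The functions
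\begin{align}
J_{m,\theta}(y)\triangleq\tau_*\bigl((\omega_0/u)^{\iu\theta}\dot Y_*Y_*^m\bigr)=\frac1{m+1}\frac d{dy}\tau_*\bigl((\omega_0/u)^{\iu\theta}Y_*^{m+1}\bigr) \label{eq:J}
\end{align}
are therefore continuous and satisfy $|J_{m,\theta}|\le J_{m,0}$.

By \eqref{eq:comm}, $|\chi_n(\theta)|\le(1-\frac12\|[\rho^{1/2},\sigma^{\iu\theta}]\|_2^2)^{n/2}$. The commutator vanishes on a closed subgroup $\Theta'$ of $\mathbb R$, which contains $\Theta$ by \eqref{eq:res}. The bound is $\Theta'$-periodic and is at most $e^{-cn\theta^2/2}$ for $|\theta|\le\bar\theta$. In particular, $\Theta'$ is discrete. On compact sets disjoint from $\Theta'$, the bound is exponentially small.

Let $\tilde w$ be obtained from $w$ by multiplying $\hat w$ with a smooth, even, compactly supported cutoff that equals one near the origin. Substituting $\theta+\xi/\sqrt n$ near each $\theta\in\Theta'$, and using \eqref{eq:chi} and dominated convergence, we find
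\begin{align*}
\sqrt n\,\tau(R[\tilde w]Y^m)=\frac{\sqrt n}{2\pi}\int\hat{\tilde w}(\theta)\chi_n(\theta)\,d\theta\to\sum_{\theta\in\Theta}\hat{\tilde w}(\theta)e^{\iu\theta b}J_{m,\theta}(y).
\end{align*}
As the cutoff is dilated, $\tilde w\to w$ in the Schwartz topology. For any $\delta>0$ we thus eventually have $|w-\tilde w|\le\delta g_0$, and then $\sqrt n\,|\tau(R[w-\tilde w]Y^m)|\le C\delta$ by \eqref{eq:band}. Consequently,
\begin{align}
\sqrt n\,t_{m,n}(\gamma_n+b)\to\sum_{\theta\in\Theta}\hat w(\theta)e^{\iu\theta b}J_{m,\theta}(y). \label{eq:tm}
\end{align}
By Lemma~\ref{lem:bound} with $s=0$, we may sum \eqref{eq:tm} over $m$. The same lemma, after averaging \eqref{eq:tm} over $b$, gives $J_{m,0}(y)\le Cm^{-5/4}$ uniformly in $y$.

\subsubsection{Summing the series}
Since $\tau_*(Y_*^{m+1})\le\tau_*(r_*^{m+1})=1/m$, the antiderivatives in \eqref{eq:J} are summable too. Hence $\sum_mJ_{m,\theta}$ is the continuous derivative in $y$ of
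\begin{align*}
\Psi_\theta\triangleq\omega_0^{\iu\theta}\,\Exp\int_0^\infty u^{-\iu\theta}G(u)\,du,\qquad G(u)\triangleq\Tr[-\log(I-Y_*)-Y_*].
\end{align*}
Taking Fredholm determinants in $I+M_\eps/u=(I+\omega/u)^{1/2}(I-Y_*)(I+\omega/u)^{1/2}$ gives
\begin{align*}
G(u)=\Tr\log(I+\omega/u)-\Tr\log(I+M_\eps/u)-\Tr[(\omega-M_\eps)(u+\omega)^{-1}].
\end{align*}
For $0<\operatorname{Re}p<1$, an integration by parts and \eqref{eq:mellin} yield
\begin{align}
\int_0^\infty u^{p-1}G(u)\,du=\frac\pi{\sin\pi p}\Bigl(\frac{\Tr[\omega^p]-\Tr[M_\eps^p]}p-\Tr[(\omega-M_\eps)\omega^{p-1}]\Bigr). \label{eq:final}
\end{align}
The bracket is analytic for $\operatorname{Re}p>0$, and $G(u)=O(u^{-2})$ as $u\to\infty$. So \eqref{eq:final} extends to $0<\operatorname{Re}p<2$. Letting $p\to1$, or setting $p=1-\iu\theta$ with $\theta\in\Theta\setminus\{0\}$, and then averaging over $N$, we obtain
\begin{align*}
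\Psi_0=\eps-\Gamma(\eps),\qquad\Psi_\theta=\frac{\hat w(\theta)}{\iu\theta}\Bigl(\frac1{1-\iu\theta}+\Gamma_\theta(\eps)-\eps\Bigr).
\end{align*}
Thus $\Gamma$ and $\Gamma_\theta$ are continuously differentiable. Since $d\eps/dy=\sqrt nA_n$, we have $\sum_mJ_{m,\theta}=\sqrt nA_n\Delta_\theta$. This gives $|\Delta_\theta|\le\Delta_0$ and, with \eqref{eq:tm}, the limit \eqref{eq:limit}.\hfill\IEEEQED

\section{Comparison with Previous Converse Bounds}

Consider noncommuting states with nonlattice $Z$ and a fixed $\eps$. The table lists what each result gives for the difference $D_h^\eps(\rho^{\otimes n}\|\sigma^{\otimes n})-D_h^\eps(P^n\|Q^n)$.
\begin{center}
\begin{tabular}{ll}
\hline
Result & Difference\\
\hline
Lizarribar-Carrillo \emph{et al.}~\cite[proof of Cor.~1]{lvk} & $\le\frac12\log n+O(1)$\\
Cheng and Liu~\cite[Prop.~6.7]{chengliu} & $\le O(1)$\\
Grootveld and Wilde~\cite[Th.~2.1]{gw} & $=O(1)$\\
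Theorem~\ref{thm:small} & $=\Gamma'(\eps)+o(1)$\\
\hline
\end{tabular}
\end{center}

To preserve the second-order term, \eqref{eq:lvk} must be used with a vanishing prefactor $s$. By \eqref{eq:headline} and Corollary~\ref{cor:sign}, the prefactor $1/e-o(1)$ is valid with no change in the type-I error. For no pair considered here does a larger constant work for all $\eps$.

By \eqref{eq:Hlim}, the harmonic-mean converse yields exactly the prefactor $1/e$. It therefore overestimates $D_h^\eps$ by $1-\Gamma'(\eps)+o(1)$, and this gap averages to one nat over $\eps$. For a pure null hypothesis, it captures only the fraction $1-\eps$ of the optimal type-II error.

No other converse based on the mapping can remove this loss entirely. The commuting states $\operatorname{diag}(P)$ and $\operatorname{diag}(Q)$ have the same Nussbaum--Szko{\l}a distributions as $\rho$ and $\sigma$, up to labels and null symbols. A general lower bound that depends only on these distributions thus cannot exceed $\beta_\eps(P^n,Q^n)$. It falls short of \eqref{eq:headline} on the nonempty open set where $\Gamma'<0$.

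The closest earlier estimate of the gap is due to Nuradha \emph{et al.}~\cite{nuradha}. In the present notation it reads $F(\gamma)-H(\gamma)\le\frac12e^{s\gamma}\Tr[(\rho^{(1-s)/2}\sigma^{s/2})^2]$, and the same trace appears in \eqref{eq:comm} at $\theta=0$. Their inequality can replace Lemma~\ref{lem:bound} in the proof of Theorem~\ref{thm:large} whenever $\log(1/\eps_n)/\log n\to\infty$, so that part of the theorem should be regarded as a consequence of their work. For slowly vanishing $\eps_n$, the additional factor $n^{-1/2}$ in Lemma~\ref{lem:bound} is needed. For fixed $\eps$, their bound is of order one, whereas Theorem~\ref{thm:small} requires the gap to within $o(n^{-1/2})$.

Our deconvolution argument gives no rate for the $o(1)$ term in \eqref{eq:main}, and we have a closed form for $\Gamma$ only when $\rho$ is pure.

\begin{thebibliography}{99}
\bibitem{ns} M.~Nussbaum and A.~Szko{\l}a, ``The Chernoff lower bound for symmetric quantum hypothesis testing,'' \emph{Ann. Statist.}, vol.~37, pp.~1040--1057, 2009.
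\bibitem{lvk} J.~Lizarribar-Carrillo, G.~Vazquez-Vilar, and T.~Koch, ``A converse bound via the Nussbaum--Szko{\l}a mapping for quantum hypothesis testing,'' arXiv:2601.13970, 2026.
\bibitem{jops} V.~Jak\v{s}i\'c, Y.~Ogata, C.-A.~Pillet, and R.~Seiringer, ``Quantum hypothesis testing and non-equilibrium statistical mechanics,'' \emph{Rev. Math. Phys.}, vol.~24, 1230002, 2012.
\bibitem{chengliu} H.-C.~Cheng and P.-C.~Liu, ``Multiple quantum hypothesis testing: One-shot pairwise bounds and sharp asymptotics,'' arXiv:2606.06246, 2026.
\bibitem{lvk2} J.~Lizarribar-Carrillo, G.~Vazquez-Vilar, and T.~Koch, ``Non-asymptotic bounds via the Nussbaum--Szko{\l}a mapping for quantum hypothesis testing,'' arXiv:2610.39784, 2026.
\bibitem{hp} F.~Hiai and D.~Petz, ``The proper formula for relative entropy and its asymptotics in quantum probability,'' \emph{Commun. Math. Phys.}, vol.~143, pp.~99--114, 1991.
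\bibitem{on} T.~Ogawa and H.~Nagaoka, ``Strong converse and Stein's lemma in quantum hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, pp.~2428--2433, 2000.
\bibitem{li} K.~Li, ``Second-order asymptotics for quantum hypothesis testing,'' \emph{Ann. Statist.}, vol.~42, pp.~171--189, 2014.
\bibitem{th} M.~Tomamichel and M.~Hayashi, ``A hierarchy of information quantities for finite block length analysis of quantum tasks,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{gw} A.~Grootveld and M.~M.~Wilde, ``Attaining the limits of quantum hypothesis testing: Optimal errors up to constant factors,'' arXiv:2612.22836, 2026.
\bibitem{strassen} V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Inf. Theory}, 1962, pp.~689--723.
\bibitem{ctt} C.~T.~Chubb, V.~Y.~F.~Tan, and M.~Tomamichel, ``Moderate deviation analysis for classical communication over quantum channels,'' \emph{Commun. Math. Phys.}, vol.~355, pp.~1283--1315, 2017.
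\bibitem{ch} H.-C.~Cheng and M.-H.~Hsieh, ``Moderate deviation analysis for classical-quantum channels and quantum hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, pp.~1385--1403, 2018.
\bibitem{hayashi} M.~Hayashi, ``Error exponent in asymmetric quantum hypothesis testing and its application to classical-quantum channel coding,'' \emph{Phys. Rev. A}, vol.~76, 062301, 2007.
\bibitem{nagaoka} H.~Nagaoka, ``The converse part of the theorem for quantum Hoeffding bound,'' arXiv:quant-ph/0611289, 2006.
\bibitem{nuradha} T.~Nuradha, S.~Bhalerao, C.~Hirche, M.~M.~Wilde, and M.~Xu, ``Super-multiplicativity of the noncommutative minimum and applications to quantum privacy and hypothesis testing,'' arXiv:2611.30038, 2026.
\bibitem{vv} G.~Vazquez-Vilar, ``Multiple quantum hypothesis testing expressions and classical-quantum channel converse bounds,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016, pp.~2854--2857.
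\bibitem{temme} K.~Temme, M.~J.~Kastoryano, M.~B.~Ruskai, M.~M.~Wolf, and F.~Verstraete, ``The $\chi^2$-divergence and mixing times of quantum Markov processes,'' \emph{J. Math. Phys.}, vol.~51, 122201, 2010.
\bibitem{rs} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.
\bibitem{frenkel} P.~E.~Frenkel, ``Integral formula for quantum relative entropy implies data processing inequality,'' \emph{Quantum}, vol.~7, 1102, 2023.
\bibitem{kg} J.~Kahn and M.~Gu\c{t}\u{a}, ``Local asymptotic normality for finite dimensional quantum systems,'' \emph{Commun. Math. Phys.}, vol.~289, pp.~597--652, 2009.
\bibitem{feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd~ed. Wiley, 1971.
\bibitem{stone} C.~Stone, ``On local and ratio limit theorems,'' in \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, vol.~II, part~2, 1967, pp.~217--224.
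\bibitem{rudin} W.~Rudin, \emph{Functional Analysis}, 2nd~ed. McGraw-Hill, 1991.
\bibitem{araki} H.~Araki, ``On an inequality of Lieb and Thirring,'' \emph{Lett. Math. Phys.}, vol.~19, pp.~167--170, 1990.
\bibitem{br} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd~ed. Springer, 1997.
\end{thebibliography}

\end{document}
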